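\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{conjecture}{\textbf{Conjecture}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[On an irreducibility conjecture of Sun]
{On an irreducibility conjecture of Sun for truncated hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the polynomial $\sum_{k=0}^n\binom{2k}{k}^2x^k$ is irreducible over $\Q$, as conjectured by Z.-W.~Sun, for all but finitely many $n$, and that its Galois group is $S_n$ for large $n$.
The irreducibility extends to infinite families of ${}_2F_1$ and ${}_3F_2$ series.
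The main tool is a telescoping congruence modulo $p^2$, which forces ramification at the zeros of the Hasse polynomial.
\end{abstract}

\maketitle

\section{Introduction}

In 1929, Schur \cite{schur} proved that the polynomials
$$
\sum_{k=0}^{n}\frac{x^k}{k!},\qquad n\ge1,
$$
are irreducible over $\Q$. One may ask the same question about the truncations of other classical series, such as the complete elliptic integral
\begin{equation}\label{elliptic}
\sum_{k=0}^{\infty}\binom{2k}{k}^2x^k=\sum_{k=0}^{\infty}\frac{(\frac12)_k^2}{k!^2}(16x)^k
=\frac2\pi\int_0^{\pi/2}\frac{d\phi}{\sqrt{1-16x\sin^2\phi}}.
\end{equation}
As usual, $(a)_k$ stands for $a(a+1)\dotsb(a+k-1)$. The expected answer for \eqref{elliptic} appears as Problem O91 in a recent collection of open problems \cite{open}.

\begin{conjecture}[Z.-W.~Sun]
For every $n\ge1$, the polynomials
$$
P_n(x)=\sum_{k=0}^{n}\binom{2k}{k}^2x^k
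\qquad\text{and}\qquad
Q_n(x)=\sum_{k=0}^{n}\binom{2k}{k}^2\frac{x^k}{k+1}
$$
are irreducible over $\Q$.
\end{conjecture}

Sun has made several conjectures of this kind, among them one for $\sum_{k=0}^n(mk)!\,x^k/k!^m$ with $m\ge2$ \cite[A000984]{oeis}.
The closest known results concern elementary functions.
Coleman \cite{coleman} reproved Schur's theorem by comparing Newton polygons at different primes.
Filaseta, Kumchev and Pasechnik \cite{fkp} studied the truncations of $(1+x)^m$; Khanduja, Khassa and Laishram \cite{kkl} showed that the truncation of degree $n$ is irreducible if $2n\le m<(n+1)^3$, and Filaseta and Moy \cite{fm} investigated the Galois groups.
Very recently, Seki \cite{seki} proved Sun's conjecture for the generating function of the Catalan numbers in every degree.
Here we treat all large degrees for two families of series, the first of which contains \eqref{elliptic}.

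\begin{theorem}\label{main}
Let $F(z)$ be one of the following series with rational parameters:
\begin{align}
&\sum_{k=0}^\infty\frac{(a)_k(b)_k}{(c)_k\,k!}\,z^k, && a,b>0,\quad a+b\le c\le1, \tag{I}\label{typeI}\\
&\sum_{k=0}^\infty\frac{(s)_k(\frac12)_k(1-s)_k}{k!^3}\,z^k, && 0<s\le\tfrac12. \tag{II}\label{typeII}
\end{align}
There is an effectively computable $n_0=n_0(F)$ such that the truncation $F_n$ of $F$ at degree $n$ is irreducible over $\Q$ for all $n\ge n_0$.
\end{theorem}

\begin{theorem}\label{galois}
For all sufficiently large $n$, the Galois group of $P_n$ over $\Q$ is $S_n$.
\end{theorem}

After rescaling the variable, Theorem~\ref{main} shows that Sun's conjectures for
$$
\sum_{k=0}^{n}\binom{2k}{k}^2x^k,\qquad
\sum_{k=0}^{n}\frac{(3k)!}{k!^3}\,x^k\qquad\text{and}\qquad
\sum_{k=0}^{n}\frac{(4k)!}{k!^4}\,x^k
$$
have at most finitely many exceptions. This falls short of the full conjecture displayed above: we do not treat the degrees $n<n_0$, and our method does not apply to $Q_n$.

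Section~\ref{s2} contains the proof of Theorem~\ref{main}. Its main point is that, for suitable primes $p$ of size about $\sqrt n$, all but boundedly many $p$-adic factors of $F_n$ have degree divisible by $p+1$.
Theorem~\ref{galois} is deduced in Section~\ref{s3}, and Section~\ref{s4} describes what is left open.

\section{Proof of Theorem \ref{main}}
\label{s2}

We write both families as
$$
F(z)=\sum_{k=0}^\infty u_kz^k,\qquad
u_k=\frac{(a_1)_k\dotsb(a_d)_k}{(c)_k\,k!^{d-1}},\qquad 0<a_1\le\dots\le a_d<c\le1,
$$
with $d=2$ or $3$. Let $N$ be the least common denominator of $a,b,c$ in case \eqref{typeI}, and of $\frac s2,\frac{1-s}2$ in case \eqref{typeII}.
The letter $p$ always denotes a prime $p\equiv1\pmod N$ which is large in terms of $F$, and implied constants may depend on $F$. Put
$$
A_i=a_i(p-1),\qquad C=c(p-1),\qquad H(z)=F_{A_1}(z).
$$
We call $H$ the Hasse polynomial.

Let $K$ be the maximal unramified extension of $\Q_p$, let $\cO$ be its ring of integers, and normalize the valuation by $v(p)=1$.
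An edge of length $\ell$ and height $\eta$ in the Newton polygon of $f\in K[z]$ accounts for $\ell$ roots of valuation $-\eta/\ell$.
If a divisor of $f$ in $K[z]$ has $\rho\ell$ of these roots, then their product lies in $K$, and so
\begin{equation}\label{share}
\rho\eta\in\Z.
\end{equation}

The proof rests on four lemmas. The first is standard and is the simplest case of Dwork's congruences \cite{dwork}.
Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement is true or false, and set
$$
Z(y)=\sum_{i=1}^d[y>A_i]-[y>C].
$$
This function is nondecreasing for $y\le C$, zero for $y\le A_1$ and positive for $y>A_1$.

\begin{lemma}\label{digits}
Let $k=mp+r\le C(p+1)$, where $m\ge0$ and $0\le r<p$. Then
\begin{equation}\label{val}
v(u_k)=Z(r)+Z\Bigl(\frac{k}{p+1}\Bigr)
\end{equation}
and
\begin{equation}\label{lucas}
\frac{u_{mp+r}}{u_{mp}}\equiv u_r\pmod p,\qquad u_{mp}\equiv u_m\pmod p.
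\end{equation}
\end{lemma}

\begin{proof}
Let $x\in(0,1]$ with $Nx\in\Z$, and put $X=x(p-1)$. As $x+X=px$, the multiples of $p$ among $x,x+1,\dots$ are the numbers $x+X+ip=p(x+i)$. Since $k<p^2$, it follows that
\begin{equation}\label{poch}
v\bigl((x)_k\bigr)=m+[r>X]+[k>X(p+1)],
\end{equation}
which gives \eqref{val}. By Wilson's theorem, $(x)_{mp}$ is $p^m(x)_m$ times a unit congruent to $(-1)^m$. This gives the second congruence in \eqref{lucas}.
The first holds factor by factor if $r\le A_1$, all factors being units. If $r>A_1$, both of its sides are divisible by $p$, by \eqref{val}.
\end{proof}

Next we telescope the truncated sum to a boundary term divisible by a power of $p$, a device familiar from proofs of supercongruences \cite{oz,zudilin}. With $\vartheta=z\,d/dz$, let
$$
\cL=z^{-1}\vartheta^{d-1}(\vartheta+c-1)-(\vartheta+a_1)\dotsb(\vartheta+a_d).
$$
If $T_k=k^{d-1}(k+c-1)u_kz^{k-1}$, then $\cL(u_kz^k)=T_k-T_{k+1}$ and $T_0=0$. Therefore
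\begin{equation}\label{tele}
\cL F_n=-(n+a_1)\dotsb(n+a_d)\,u_nz^n.
\end{equation}
In particular, $\cL H\equiv0\pmod p$, and $\cL F_n\equiv0\pmod{p^2}$ whenever $v(u_n)\ge2$.

The coefficient of the $j$th derivative in $\cL$ is a polynomial over $\Z_p$ of degree at most $j$, and for $j=d$ it is $z^{d-1}(1-z)$.
Let $\alpha\in\cO$ with $\alpha\not\equiv0,1\pmod p$, and for $f\in\cO[z]$ write $f(\alpha+t)=\sum f_it^i$.
For $i\ge d$, the coefficient of $t^{i-d}$ in $(\cL f)(\alpha+t)$ has the form
\begin{equation}\label{rec}
\alpha^{d-1}(1-\alpha)\,i^{\underline d}f_i+\sum_{l=i-d}^{i-1}\ \sum_{j=l-i+d}^{d}\gamma_{ilj}\,l^{\underline j}f_l,
\end{equation}
where $l^{\underline j}=l(l-1)\dotsb(l-j+1)$ and the $\gamma_{ilj}\in\cO$ do not depend on $f$.
For $d\le i<p$ the multiplier of $f_i$ is a unit. Since $\deg H<p$ and $H(0)=1$, every root of $H$ modulo $p$ other than $1$ has multiplicity less than $d$. This is Igusa's argument \cite{igusa}.
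In case \eqref{typeI}, the Chu--Vandermonde sum and \eqref{poch} also give
$$
H(1)\equiv\sum_{k=0}^{A_1}\frac{(-A_1)_k(a_2)_k}{(c)_k\,k!}=\frac{(c-a_2)_{A_1}}{(c)_{A_1}}\not\equiv0\pmod p,
$$
because $A_1\le C-A_2$. Hence in case \eqref{typeI} the roots of $H$ modulo $p$ are simple and different from $0$ and $1$.

The second lemma comes from following the recurrence \eqref{rec} past the index $p$, modulo $p^2$.

\begin{lemma}\label{cluster}
Let $f\in\cO[z]$ satisfy $\cL f\equiv0\pmod{p^2}$. Suppose that $\alpha\not\equiv0,1$ is a root of $f$ modulo $p$ of multiplicity $\mu$, where $p\le\mu<p+d$.
\begin{enumerate}
\item[(a)] The polynomial $f$ has an irreducible factor over $K$ of degree greater than $p-d$ whose roots $\zeta$ satisfy $v(\zeta-\alpha)>0$.
\item[(b)] If $d=2$, $\mu=p+1$ and $H(\alpha)\equiv0\pmod p$, then $v(f(\alpha))=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expressions \eqref{rec} vanish modulo $p^2$, while $p\mid f_l$ for $l<\mu$ and $f_\mu$ is a unit.
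Take $i=\mu$. The first term of \eqref{rec} has valuation exactly $1$. A term with $p\le l<\mu$ is divisible by $p^2$, since $l-j\le\mu-d<p$ implies $p\mid l^{\underline j}$. Consequently
\begin{equation}\label{one}
v(f_l)=1\quad\text{for some $l$ with }\mu-d\le l<p.
\end{equation}
By \eqref{rec} for $d\le i<p$, this $f_l$ is an $\cO$-linear combination of $f_0,\dots,f_{d-1}$ modulo $p^2$.
So the least $i_0$ with $v(f_{i_0})=1$ is smaller than $d$. As $\mu/(\mu-i_0)<2$, the segment from $(i_0,1)$ to $(\mu,0)$ is an edge of the Newton polygon of $f(\alpha+t)$. Now (a) follows from \eqref{share}.

In the situation of (b), statement \eqref{one} says that $v(f_{p-1})=1$. Write $H(\alpha+t)=\sum H_it^i$, so that $H_0\equiv0$ and $H_1\not\equiv0\pmod p$.
For $i<p$, the sequences $f_i/p$ and $H_i$ satisfy the same second order recurrence modulo $p$.
If $p^2\mid f_0$, we would have $f_i/p\equiv\kappa H_i\pmod p$ for some $\kappa\in\cO$ and all $i<p$.
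This is impossible for $i=p-1$, because $\deg H<p-1$.
\end{proof}

\begin{lemma}\label{units}
Let $A_d(p+1)<n\le C(p+1)$. If a root $\zeta$ of $F_n$ is a $p$-adic unit, then $p+1$ divides $[K(\zeta):K]$.
\end{lemma}

\begin{proof}
Choose $\alpha\in\cO$ with $v(\zeta-\alpha)>0$. It is enough to show that
\begin{equation}\label{dist}
v(\zeta-\alpha)=\frac1{p+1}.
\end{equation}
In case \eqref{typeI}, Lemma~\ref{digits} gives $v(u_n)\ge2$ and
$$
F_n(z)\equiv H(z)H(z^p)\equiv H(z)^{p+1}\pmod p.
$$
By \eqref{tele} and Lemma~\ref{cluster}(b), the coefficients $f_i$ of $F_n(\alpha+t)$ satisfy
\begin{equation}\label{eis}
v(f_0)=1,\qquad v(f_i)\ge1\quad(i\le p),\qquad v(f_{p+1})=0,
\end{equation}
and \eqref{dist} follows.

In case \eqref{typeII}, Clausen's formula states that $F=G^2$, where
$$
G(z)=\sum_{k=0}^\infty w_kz^k,\qquad w_k=\frac{(\frac s2)_k(\frac{1-s}2)_k}{k!^2}.
$$
The series $G$ belongs to the family \eqref{typeI}. Let $h$ be its Hasse polynomial, let $B=\frac{1-s}2(p-1)$ and let $\varphi$ be the truncation of $G$ at degree $(B+1)p-1$.
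By the case just treated, $\varphi\equiv h(z)h(z^p)\pmod p$, and \eqref{eis} holds for $\varphi$ at each root of $h$ modulo $p$.
For $B<m<p$ and $0\le r<p$, Lemma~\ref{digits} gives $v(w_{mp})=2$ and $w_{mp+r}\equiv w_{mp}w_r\pmod{p^3}$. Thus
$$
\sum_{k<p^2}w_kz^k\equiv\varphi(z)+p^2h(z)R(z^p)\pmod{p^3}
$$
for some $R\in\Z_p[z]$. We square this and discard the terms of degree at least $p^2$. Since $\deg\varphi^2<p^2$ and $\deg h^2<p$, the result is
$$
F_{p^2-1}(z)\equiv\varphi(z)^2+p^2h(z)^2\tilde R(z^p)\pmod{p^3},
$$
where $\tilde R$ is the truncation of $2hR$ at degree $p-1$. Moreover, $F_n\equiv F_{p^2-1}\pmod{p^3}$ by \eqref{val}.
Hence $h(\alpha)\equiv0\pmod p$, and the coefficients of $F_n(\alpha+t)$ satisfy
$$
v(f_0)=2,\quad v(f_i)\ge2\ \ (i\le p),\quad v(f_i)\ge1\ \ (i\le2p+1),\quad v(f_{2p+2})=0.
$$
The descending part of the Newton polygon is therefore the segment from $(0,2)$ to $(2p+2,0)$, which again gives \eqref{dist}.
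\end{proof}

The last lemma allows us to compare different primes.

\begin{lemma}\label{count}
Fix real numbers $0<\lambda<\lambda'$ and an integer $y\ne0$. Uniformly for integers $E=O(n)$, there are $O(n^{2/5})$ integers $q\in[\lambda\sqrt n,\lambda'\sqrt n]$ such that
\begin{equation}\label{divis}
q+1\ \big|\ E+y\lfloor n/q\rfloor.
\end{equation}
\end{lemma}

\begin{proof}
Divide the range into $O(n^{1/4})$ intervals of length at most $n^{1/4}$. On an interval whose first integer is $q_0$, we have
$$
\Bigl\lfloor\frac nq\Bigr\rfloor=\frac n{q_0}-\frac n{q_0^2}(q-q_0)+O(1).
$$
Dirichlet's approximation theorem provides integers $g,g'$ with $1\le g\le n^{1/8}$ and $|gn/q_0^2-g'|\le n^{-1/8}$. On this interval the integer
$$
J(q)=g\bigl(E+y\lfloor n/q\rfloor\bigr)+yg'(q+1)
$$
takes only $O(n^{1/8})$ values, each of size $O(n^{9/8})$, and \eqref{divis} implies $q+1\mid J(q)$.
By the divisor bound, all the intervals together contain $O(n^{3/8+\varepsilon})$ solutions with $J(q)\ne0$.

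For a solution with $J(q)=0$, the integer $\tau=(E+y\lfloor n/q\rfloor)/(q+1)$ equals $-yg'/g$ and so is bounded. We then have
$$
yn/q-\tau q=\tau-E+O(1).
$$
On the whole range, the second derivative of the left side with respect to $q$ has constant sign and size $\gg n^{-1/2}$. Hence each $\tau$ contributes $O(n^{1/4})$ solutions.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Suppose that $n$ is large and that $F_n$ has a factor $\Phi\in\Q[z]$ of degree $e$, where $1\le e\le n/2$.
Fix $\beta,\beta'$ with $a_d<\beta<\beta'<c$, and let $\cP$ be the set of primes $p\equiv1\pmod N$ with $\beta p^2\le n\le\beta'p^2$.
The prime number theorem for arithmetic progressions gives $\#\cP\gg\sqrt n/\log n$.

Let $p\in\cP$ and write $n=mp+r$ with $0\le r<p$. We begin by locating the vertices of the Newton polygon of $F_n$.
The polygon starts at $(0,0)$ with a horizontal edge, and its other edges rise. So every vertex other than $(0,0)$ is of the form $(k_j,j)$, where $0\le j\le2d$ and $k_j$ is the largest $k\le n$ with $v(u_k)\le j$.

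If $j<d$, then \eqref{val} gives $A_{j+1}p+A_1\le k_j\le A_{j+1}(p+1)$. If $j\ge d$, then $mp\le k_j\le n$, since $v(u_{mp})=d$.
The second term of \eqref{val} is constant on each of these ranges, and $Z$ increases only on passing one of the $A_i$. Therefore, for some $i$ depending on $j$,
\begin{equation}\label{vertices}
k_j=A_{j+1}p+A_i\quad(j<d),\qquad k_j=mp+A_i\ \text{ or }\ k_j=n\quad(j\ge d).
\end{equation}
Call the vertices with $j<d$ early and the others late. The early vertices lie at horizontal distance $\gg p^2$ from the late ones, whereas the late ones lie within $p$ of $k_d$.
Comparing slopes, we see that the edge joining an early vertex to a late one ends at $(k_d,d)$. In particular, its height is at most $d$.

Let $\rho$ be the proportion of the roots on this edge which are roots of $\Phi$, and let $\rho'$ be the corresponding proportion for the last edge. The two edges may coincide. By \eqref{share},
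\begin{equation}\label{rho}
\rho\in\{0,\tfrac13,\tfrac12,\tfrac23,1\},
\end{equation}
and the proportion $\rho_\nu$ for any rising edge lies in $\frac1{60}\Z$. If $\ell_\nu$ denotes the length of that edge, Lemma~\ref{units} yields
$$
e\equiv\sum_\nu\rho_\nu\ell_\nu\pmod{p+1}.
$$
Modulo $p+1$ we have $p\equiv-1$ and $NA_i\equiv-2Na_i$. So by \eqref{vertices}, $Nk_j$ is congruent to a bounded integer at an early vertex, and to $-Nm$ plus a bounded integer at a late vertex with $k_j\ne n$. With $D=60N$, we obtain
\begin{equation}\label{degree}
De\equiv D\rho'n+D(\rho'-\rho)\lfloor n/p\rfloor+w\pmod{p+1},
\end{equation}
where $w$ is a bounded integer.

There are $O(1)$ possible triples $(\rho,\rho',w)$. For each, put $E=D\rho'n+w-De$.
By Lemma~\ref{count}, a triple with $\rho\ne\rho'$ satisfies \eqref{degree} for $O(n^{2/5})$ primes in $\cP$. By the divisor bound, the same is true of a triple with $\rho=\rho'$ and $E\ne0$.
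These primes do not exhaust $\cP$, so some triple has $\rho=\rho'$ and $E=0$. In view of \eqref{rho} and $e\le n/2$, this means that
$$
e=O(1),\qquad e=\frac n2+O(1)\qquad\text{or}\qquad e=\frac n3+O(1).
$$

Suppose that $e=O(1)$, and let $p\in\cP$ be arbitrary. By Lemma~\ref{units}, no root of $\Phi$ is a $p$-adic unit. By \eqref{share}, some rising edge then has length $\ell\le2de$.
Two distinct numbers in \eqref{vertices}, neither equal to $n$, differ by $\gg p$. Hence $\ell=n-mp-A_i$ for some $i$, and $p$ divides $N(n-\ell+a_i)$.
There are $O(1)$ such integers, all positive and of size $O(n)$, so they have $O(1)$ prime divisors in $\cP$. This is a contradiction.

Finally, suppose that $e=n/(M+1)+O(1)$ with $M=1$ or $2$. This time choose a prime $p\equiv1\pmod N$ such that $n=Mp+r$ with $\beta p\le r\le\beta'p$.
Then $A_d<r\le C$, and Lemma~\ref{digits} gives $v(u_n)=d\ge2$ and
\begin{equation}\label{bigprime}
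F_n(z)\equiv H(z)F_M(z)^p\pmod p.
\end{equation}
The fixed polynomial $F_M$ has positive coefficients. It is also separable, because
$$
\frac{u_2}{u_1^2}=\frac{(1+1/a_1)\dotsb(1+1/a_d)}{2^{d-1}(1+1/c)}>1.
$$
As $p$ is large, $F_M$ has $M$ distinct roots modulo $p$, none equal to $0$ or $1$. Their multiplicities in \eqref{bigprime} lie in $[p,p+d)$.
By \eqref{tele} and Lemma~\ref{cluster}(a), $F_n$ has $M$ distinct irreducible factors over $K$ of degree greater than $p-d$. Now
$$
p-e=\frac{p-r}{M+1}+O(1)\gg p,\qquad e-r=\frac{M(p-r)}{M+1}+O(1)\gg p.
$$
The first estimate shows that none of these factors divides $\Phi$. Hence $e\le n-M(p-d)=r+Md$, which contradicts the second.

We have used the prime number theorem only for the fixed modulus $N$, so all the constants are effective.
\end{proof}

\section{Proof of Theorem \ref{galois}}
\label{s3}

We now take $a=b=\frac12$ and $c=1$, so that $P_n(x)=F_n(16x)$ and $N=2$. Put $A=\frac{p-1}2$. For $k=jp+i<p^2$ with $0\le i<p$, formula \eqref{val} reads
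\begin{equation}\label{valK}
v(u_k)=2[i>A]+2[k>Ap+A].
\end{equation}
The following lemma will supply an odd permutation.

\begin{lemma}\label{disc}
Let $0.6p^2\le n\le0.9p^2$ and $n=mp+r$ with $A<r<p$. Then
$$
v(\operatorname{disc}F_n)\equiv m\pmod2.
$$
\end{lemma}

\begin{proof}
We have $\operatorname{disc}F_n=\pm u_n^{n-1}\prod_\zeta\zeta F_n'(\zeta)$, where $\zeta$ runs over the roots, and $v(u_n)=4$. So we need the parity of $\sum_\zeta v(\zeta F_n'(\zeta))$.
With $k_0=Ap+A$ and $k_2=mp+A$, the Newton polygon has vertices $(0,0)$, $(k_0,0)$, $(k_2,2)$ and $(n,4)$ by \eqref{valK}. No point $(k,v(u_k))$ lies in the interior of a rising edge.

Each of the $A(p+1)$ unit roots has $v(F_n'(\zeta))=p/(p+1)$, by \eqref{dist} and \eqref{eis}. These roots contribute $Ap$.

The last edge has length $\ell=r-A<p$. For its roots, the term $k=n$ is the unique term of least valuation in
$\zeta F_n'(\zeta)=\sum_k(k-k_2)u_k\zeta^k$. These roots contribute $\ell(4-2n/\ell)$, which is even.

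The middle edge has length $L=(m-A)p$, and its roots have valuation $-\delta$, where $\delta=2/L<1/p$. Define the Laurent polynomials
$$
U(z)=\frac{H(z)}{u_Az^A},\qquad V(z)=\sum_{j=0}^mu_{jp+A}z^{(j-A)p},\qquad R(z)=z^{-k_0}F_n(z)-U(z)V(z).
$$
At such a root $\zeta$, the value $U(\zeta)$ is a unit. The terms of $V(\zeta)$ have valuation at least $0$, with equality only for $j=A$ and $j=m$.
Consider the term of $R(\zeta)$ with exponent $jp+i-k_0$, where $0\le i<p$. It is zero if $i=A$. Its valuation is at least $1+\delta$ if $i<A$, by \eqref{lucas}, and at least $2-p\delta$ if $i>A$, by \eqref{valK}.
Thus $R(\zeta)$, $(\vartheta R)(\zeta)$ and $V(\zeta)=-R(\zeta)/U(\zeta)$ all have valuation greater than $1$. On the other hand, $(\vartheta V)(\zeta)$ has valuation exactly $1$, attained only by the term $j=m$. It follows that
$$
\zeta^{1-k_0}F_n'(\zeta)=(U\,\vartheta V+V\,\vartheta U+\vartheta R)(\zeta)
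$$
has valuation $1$. These roots contribute $L(1-k_0\delta)=L-2k_0$. The total is congruent to $Ap+L=mp$ modulo $2$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{galois}}]
Let $n$ be large. The Galois group $\Gamma$ of $F_n$ is transitive by Theorem~\ref{main}. The orbits of an inertia group at $p$ correspond to the irreducible factors of $F_n$ over $K$.

Consider the primes $p\in(1.1n,1.3n)$ with $p\equiv2n-1\pmod4$. For these, $\ell=n-A$ is odd and $n/3<\ell<n/2$.
We have $F_n\equiv H\pmod p$, and the only rising edge of the Newton polygon has length $\ell$ and height $2$.
So over $K$ the polynomial $F_n$ is a product of $A$ linear factors and an irreducible factor of degree $\ell$. As $p\nmid\ell$, the inertia group is cyclic and is generated by an $\ell$-cycle.

Suppose that $\Gamma$ has a system of blocks of size $\sigma$, where $1<\sigma\le n/3$. A block containing a fixed point of the $\ell$-cycle is stable under it. Since $\sigma<\ell$, such a block consists of fixed points.
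Hence $\sigma$ divides $A=\frac{p-1}2$ for all the primes under consideration. It also divides $\ell=n-A$, so it is odd.
There are $\gg n/\log n$ of these primes, so the Brun--Titchmarsh inequality shows that $\sigma$ is bounded. But then one of them is congruent to $-1$ modulo $\sigma$, by the prime number theorem modulo $4\sigma$. This is a contradiction.

Suppose next that there are two blocks of size $n/2$. Choose a prime $p$ with $1.6p\le n\le1.9p$.
By \eqref{bigprime} with $M=1$ and Lemma~\ref{cluster}(a), the inertia group at $p$ has an orbit of size at least $p-1>n/2$.
It also has a fixed point, since the right side of \eqref{bigprime} has a simple root. It therefore preserves both blocks, which is impossible.

Thus $\Gamma$ is primitive. By Marggraff's theorem \cite[Theorem 13.5]{wielandt}, a primitive group of degree $n$ containing an $\ell$-cycle with $1<\ell<n/2$ contains the alternating group. It remains to show that $\operatorname{disc}F_n$ is not a square.

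For this we use the equidistribution of $n/(2p)$ modulo $1$ over primes of size $\sqrt n$, as in S\'ark\"ozy's work on square divisors of $\binom{2n}n$ \cite{sarkozy}.
A special case of \cite[Proposition 1.13]{mrstt} states that, for a smooth function $W$ of period $1$, an interval $I\subset[Y,2Y]$ and $2\le X\le Y^3$,
$$
\sum_{p\in I}W\Bigl(\frac Xp\Bigr)=\int_IW\Bigl(\frac Xt\Bigr)\frac{dt}{\log t}+O_W\Bigl(\frac Y{\log^2Y}\Bigr).
$$
Take $X=n/2$, $I=[\sqrt{n/0.9},\sqrt{n/0.6}]$ and a nonzero $W\ge0$ supported in $(0.8,0.9)+\Z$. The integral is $\gg\sqrt n/\log n$, so some prime $p\in I$ has $W(n/(2p))>0$.
For this prime, $n=mp+r$ with $m$ odd and $0.6p<r<0.8p$. By Lemma~\ref{disc}, the discriminant has odd valuation at $p$, and so $\Gamma=S_n$.
\end{proof}

\section{Concluding remarks}
\label{s4}

For the series \eqref{elliptic}, the roots of $H$ modulo $p$ are the supersingular parameters of the Legendre family, and the ramification index $p+1$ in \eqref{dist} is the one met in Gross's quasi-canonical liftings of level $p$ \cite{gross}.
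Theorem~\ref{main} reduces the conjecture for $P_n$ to a finite computation. We have not made $n_0$ explicit, and the value given by our proof would be far too large for a direct check.

The polynomials $Q_n$ seem to need a further idea. With $F$ as in Section~\ref{s3} and $z=16x$, they are the truncations of $4(1-z)F'(z)$. For $p\in\cP$ they reduce to
$$
4(1-z)H'(z)H(z)^p\pmod p,
$$
and nothing forces ramification at the zeros of $H'$. We therefore cannot exclude factors of small degree.
A similar difficulty arises for $\sum_{k=0}^n(mk)!\,x^k/k!^m$ with $m\ge5$, where we have no substitute for Lemma~\ref{cluster}(b) or for Clausen's formula. Both problems remain open, even for large $n$.

\begin{thebibliography}{99}

\bibitem{coleman}
R.~F. Coleman, \emph{On the Galois groups of the exponential Taylor polynomials}, Enseign. Math. (2) \textbf{33} (1987), 183--189.

\bibitem{dwork}
B.~Dwork, \emph{$p$-adic cycles}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{37} (1969), 27--115.

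\bibitem{fkp}
M.~Filaseta, A.~Kumchev and D.~V. Pasechnik, \emph{On the irreducibility of a truncated binomial expansion}, Rocky Mountain J. Math. \textbf{37} (2007), 455--464.

\bibitem{fm}
M.~Filaseta and R.~Moy, \emph{On the Galois group over $\Q$ of a truncated binomial expansion}, arXiv:1803.02754.

\bibitem{gross}
B.~H. Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. \textbf{84} (1986), 321--326.

\bibitem{igusa}
J.~Igusa, \emph{Class number of a definite quaternion with prime discriminant}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 312--314.

\bibitem{kkl}
S.~K. Khanduja, R.~Khassa and S.~Laishram, \emph{Some irreducibility results for truncated binomial expansions}, J. Number Theory \textbf{131} (2011), 300--308.

\bibitem{mrstt}
K.~Matom\"aki, M.~Radziwi{\l}{\l}, X.~Shao, T.~Tao and J.~Ter\"av\"ainen, \emph{Singmaster's conjecture in the interior of Pascal's triangle}, Q. J. Math. \textbf{73} (2022), 1137--1177.

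\bibitem{oeis}
OEIS Foundation, \emph{The On-Line Encyclopedia of Integer Sequences}, \url{https://oeis.org}.

\bibitem{oz}
R.~Osburn and W.~Zudilin, \emph{On the (K.2) supercongruence of Van Hamme}, J. Math. Anal. Appl. \textbf{433} (2016), 706--711.

\bibitem{sarkozy}
A.~S\'ark\"ozy, \emph{On divisors of binomial coefficients, I}, J. Number Theory \textbf{20} (1985), 70--80.

\bibitem{schur}
I.~Schur, \emph{Einige S\"atze \"uber Primzahlen mit Anwendungen auf Irreduzibilit\"atsfragen, I}, Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), 125--136.

\bibitem{seki}
S.~Seki, \emph{Irreducibility of truncations of the Catalan generating function}, arXiv:2609.10526.

\bibitem{wielandt}
H.~Wielandt, \emph{Finite permutation groups}, Academic Press, New York, 1964.

\bibitem{open}
J.~Yao, R.~Wang and T.~Zhang, \emph{OpenFrontiers: a collection of open research problems and a benchmark for scientific rediscovery}, arXiv:2610.37739.

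\bibitem{zudilin}
W.~Zudilin, \emph{Ramanujan-type supercongruences}, J. Number Theory \textbf{129} (2009), 1848--1857.

\end{thebibliography}

\end{document}
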